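# Every continuum is the rotation set of a minimal set: a short proof of a theorem of Jäger, Passeggi and Štimac

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jäger, Passeggi and Štimac used three separate constructions to show that the rotation set of a minimal set of a torus homeomorphism can be a segment, can separate the plane, and can have interior. We give one short, self-contained construction that realises every continuum in $(-1,1)^2$, for a single explicit analytic map. Combined with classical results on pseudo-Anosov maps, it also proves their conjecture that every continuum in the interior of a rotation set is realised by a minimal set.

## 1. Introduction

Let $f$ be a homeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ homotopic to the identity, $F:\mathbb R^2\to\mathbb R^2$ a lift, and $\pi:\mathbb R^2\to\mathbb T^2$ the projection. For $M\subseteq\mathbb T^2$, the *rotation set* $\rho_M(F)$ is the set of all limits

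$$\lim_{i\to\infty}\frac{F^{t_i}(z_i)-z_i}{t_i},\qquad z_i\in\pi^{-1}(M),\quad t_i\to\infty .$$

Write $\rho(F)=\rho_{\mathbb T^2}(F)$. A *continuum* is a non-empty compact connected set.

### Known results

Misiurewicz and Ziemian proved that $\rho(F)$ is compact and convex [MZ1], and that each point of its interior is the rotation set of a minimal set [MZ2]. Llibre and MacKay [LM] realised each continuum in $\operatorname{int}\rho(F)$ as the set of limit points of $(F^n(z)-z)/n$ for a single point $z$. That result concerns only the initial segments of one orbit, whereas $\rho_M(F)$ involves all long segments of all orbits in $M$.

Passeggi [P] showed that $\rho_M(F)$ is a continuum when $M$ is minimal, and that it can be a non-trivial segment. The best result I know of is the following.

**Theorem (Jäger–Passeggi–Štimac [JPS, Theorem 1.1]).** *There is a torus homeomorphism homotopic to the identity, with a lift $F$, such that:*

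- *(a) for every $v$ in a non-empty open set $V\subseteq\mathbb R^2$, there is a minimal set $M_v$ for which $\rho_{M_v}(F)$ is a segment of positive length in $v+\mathbb Rv^\perp$;*
- *(b) for some minimal set $M$, the set $\rho_M(F)$ separates the plane;*
- *(c) for some minimal set $M'$, the set $\rho_{M'}(F)$ has non-empty interior.*

Their proof is the only one I know of. It takes a rotational horseshoe from [Kw] and a coding estimate from [P], and then builds three different Toeplitz sequences. Part (a) needs a symbol-by-symbol algorithm and inductive estimates on nested blocks. Part (b) needs a seven-interval decomposition at every scale and a chain of lemmas with case distinctions.

### What is new

Consider the composition of two shears

$$F(x,y)=(x',\;y+2\sin 2\pi x'),\qquad x'=x+2\sin 2\pi y. \tag{1}$$

It is the lift of an area-preserving analytic torus diffeomorphism homotopic to the identity, a member of the kicked Harper family (see [JKT]).

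**Theorem A.** *For the map (1) and every continuum $C\subset(-1,1)^2$, there is a minimal set $M$ with $\rho_M(F)=C$.*

This contains the theorem above. For (a), take $V=(0,1)^2$ and let $C$ be a short segment through $v$ perpendicular to $v$. For (b), let $C$ be a circle. For (c), let $C$ be a closed disc.

The proof of Theorem A occupies Sections 2–4. It uses only elementary topology, the contraction principle, and the existence of minimal sets. There are three simplifications.

1. We prescribe real displacement vectors instead of symbols. Averages can then be controlled by one formula, whatever the shape of $C$.
2. We never prove that a sequence is almost periodic. Any minimal subset of the orbit closure will do.
3. A contraction argument replaces the horseshoe and its coding.

Section 5 is not needed for Theorem A. It combines the same construction with classical theorems to prove [JPS, Conjecture 1.3].

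**Theorem B.** *For every torus homeomorphism homotopic to the identity, with lift $F$, and every continuum $C\subset\operatorname{int}\rho(F)$, there is a minimal set $M$ with $\rho_M(F)=C$.*

In particular, (a)–(c) hold whenever $\rho(F)$ has interior. This was known for an open and dense set of such maps [JPS, Theorem 1.2].

**Borrowed ideas.** Nested periodic blocks underlie Toeplitz constructions, including those in [JPS]. The correction term in (4) is the compensator from Doob's decomposition. Martingales whose values on adjacent blocks stay close appear in Kahane [Ka]. Lemma 3 is the anti-integrable method of Aubry and Abramovici [AA], in the contraction form of [SM].

**Notation.** We use the maximum norm $|\cdot|$ on $\mathbb R^2$, and $\mathbb N=\{0,1,2,\dots\}$. An *interval* $I$ is a finite non-empty set of consecutive elements of $\mathbb N$, and its length is $\#I$. The average of a sequence $u$ over $I$ is written $\bar u(I)$.

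## 2. A sequence with prescribed averages

**Lemma 1.** *Let $C\subset\mathbb R^2$ be a continuum and $\delta>0$. There is a sequence $u:\mathbb N\to\mathbb R^2$, with all values within $\delta$ of $C$, such that:*

- *(i) $\operatorname{dist}(\bar u(I),C)\to0$ as $\#I\to\infty$, uniformly in the position of $I$;*
- *(ii) for all $c\in C$ and $\eta>0$ there is $\ell$ such that every interval of length $\ell$ contains an interval $I$ with $\#I>1/\eta$ and $|\bar u(I)-c|<\eta$.*

The idea is to read the digits of $n$ from the top down, and to move a point of $C$ by a small step at each digit equal to $1$. A carry never passes through a $1$, so adjacent blocks receive nearby points. The digit $1$ is rare, so a small correction cancels its effect on averages.

*Proof.* **Step 1: small moves in $C$.** Choose $c_1,c_2,\ldots\in C$ such that every point of $C$ is the limit of a subsequence.

Fix $j$, and allow steps between points of $C$ at distance less than $\delta/j$. For $D\ge1$, the points reachable from $c_j$ in at most $D$ steps form an open subset of $C$. The union of these sets is also closed, so it equals $C$. By compactness, some number $D_j\geq 1$ of steps suffices for all points.

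Let $\psi_j:C\to C$ fix $c_j$ and move every other point one step towards $c_j$, along a chain with the fewest steps. (No continuity is needed.) Then $\psi_j^{D_j}\equiv c_j$.

Put $k_1=0$ and $k_{j+1}=k_j+D_j$. For $k_j\le k<k_{j+1}$, put $\varphi_k=\psi_j$ and $\varepsilon_k=\delta/j$. Thus $\delta=\varepsilon_0\ge\varepsilon_1\ge\cdots\to0$, and

$$|\varphi_k(x)-x|\le\varepsilon_k\quad(x\in C),\qquad \varphi_{k_j}\circ\cdots\circ\varphi_{k_{j+1}-1}\equiv c_j. \tag{2}$$

**Step 2: the formula.** Put $N_k=2^{k+2}$, $L_0=1$ and $L_{k+1}=N_kL_k$. Each $n\in\mathbb N$ has a unique expansion $n=\sum_{k\ge0}n_kL_k$ with digits $0\le n_k<N_k$. A *$k$-block* is an interval $[mL_k,(m+1)L_k)$ with $m\in\mathbb N$. On a $k$-block, the digits $n_k,n_{k+1},\dots$ are fixed and the lower digits are free.

Let $e_k(n)=1$ if $n_k=1$, and $e_k(n)=0$ otherwise. Define

$$g_k(n)=\varphi_k^{e_k(n)}\circ\varphi_{k+1}^{e_{k+1}(n)}\circ\cdots\,(c_1)\ \in C.$$

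Only finitely many factors differ from the identity, and $g_k$ is constant on $k$-blocks. With $d_k=\varphi_k\circ g_{k+1}-g_{k+1}$, we have

$$g_k-g_{k+1}=e_kd_k,\qquad |d_k|\le\varepsilon_k. \tag{3}$$

The required sequence is $u=u_0$, where

$$u_k=g_k-\sum_{i\ge k}\frac{d_i}{N_i}. \tag{4}$$

Since $\sum 1/N_i<1$, we have $|u_k-g_k|\le\varepsilon_k$. In particular, the values of $u$ lie within $\delta$ of $C$.

**Step 3: two estimates.** By (3) and (4), $u_k-u_{k+1}=(e_k-1/N_k)\,d_k$. This has average zero on every $(k+1)$-block, because there $d_k$ is constant and $e_k$ has average $1/N_k$. By telescoping, $u$ and $u_k$ have the same average on every $k$-block. Hence

$$|\bar u(B)-g_k(n)|\le\varepsilon_k\qquad\text{for every $k$-block $B$ and every $n\in B$}. \tag{5}$$

We also have

$$|g_k(n+1)-g_k(n)|\le\varepsilon_k\qquad\text{for all }k,n. \tag{6}$$

Indeed, adding $1$ to $n$ raises one digit $n_j$, leaves the higher digits alone, and changes each lower digit $n_i$ from $N_i-1$ to $0$. So $e_i(n)=e_i(n+1)=0$ for $i<j$. If $j<k$, then $g_k$ does not change. If $j\ge k$, then $g_k(n)$ and $g_k(n+1)$ both lie in $\{x,\varphi_j(x)\}$, where $x=g_{j+1}(n)$. They therefore differ by at most $\varepsilon_j\le\varepsilon_k$.

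**Proof of (i).** Suppose $L_{k+1}\le\#I<L_{k+2}$, and put $c=g_{k+2}(\min I)\in C$. The interval $I$ lies in the union of two adjacent $(k+2)$-blocks. So (6) gives $|g_{k+2}-c|\le\varepsilon_k$ on $I$, and then (3) gives $|g_k-c|\le3\varepsilon_k$ on $I$.

By (5), every $k$-block $B\subseteq I$ satisfies $|\bar u(B)-c|\le4\varepsilon_k$. These blocks cover $I$ except for at most $2L_k\le 2\,\#I/N_k$ points. Therefore

$$|\bar u(I)-c|\le4\varepsilon_k+\frac{2(\operatorname{diam}C+\delta)}{N_k},$$

which tends to $0$ as $k\to\infty$.

**Proof of (ii).** Choose $j$ with $|c_j-c|+\delta/j<\eta$ and $L_{k_j}>1/\eta$. Write $k=k_j$ and $k'=k_{j+1}$. Every interval of length $\ell=2L_{k'}$ contains a $k'$-block. That block contains a $k$-block $I$ on which $n_k=\dots=n_{k'-1}=1$. By (2), $g_k=c_j$ on $I$. So (5) gives $|\bar u(I)-c|<\eta$. ∎

## 3. From one orbit to a minimal set

Say that the orbit of $z\in\mathbb R^2$ *follows* a sequence $u$ if

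$$R:=\sup_{n\ge0}\Big|F^n(z)-\sum_{0\le i<n}u(i)\Big|<\infty .$$

**Lemma 2.** *Let $F$ lift a torus homeomorphism $f$ homotopic to the identity, and let $C$ and $u$ be as in Lemma 1. If some orbit of $F$ follows $u$, then $f$ has a minimal set $M$ with $\rho_M(F)=C$.*

*Proof.* Suppose the orbit of $z$ follows $u$. Let $M$ be any minimal subset of the $\omega$-limit set of $\pi(z)$.

Take $w\in\pi^{-1}(M)$ and $\ell\ge1$. The maps $F^i-\mathrm{id}$ are continuous and $\mathbb Z^2$-periodic. So we can choose $m\ge0$ with $f^m(\pi(z))$ so close to $\pi(w)$ that $F^i(w)-w$ and $F^{m+i}(z)-F^m(z)$ differ by at most $1$ for $0\le i\le\ell$. Then

$$\left|\frac{F^b(w)-F^a(w)}{b-a}-\bar u\big([m+a,m+b)\big)\right|\le\frac{2R+2}{b-a}\qquad(0\le a<b\le\ell). \tag{7}$$

Take $a=0$ and $b=\ell$. By (i), the distance from $(F^\ell(w)-w)/\ell$ to $C$ tends to $0$ as $\ell\to\infty$, uniformly in $w$. Hence $\rho_M(F)\subseteq C$.

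Conversely, let $c\in C$ and $\eta>0$, and take $\ell$ from (ii). Apply (ii) to the interval $[m,m+\ell)$. Together with (7), it gives $a<b$ such that $b-a>1/\eta$ and

$$\left|\frac{F^b(w)-F^a(w)}{b-a}-c\right|<(2R+3)\,\eta .$$

Since $F^a(w)\in\pi^{-1}(M)$ and $\eta$ is arbitrary, $c\in\rho_M(F)$. ∎

## 4. The explicit map

**Lemma 3.** *Every sequence $u:\mathbb N\to[-1,1]^2$ is followed by an orbit of the map (1).*

*Proof.* For $n\in\mathbb Z$, let $(p_n,q_n)\in\mathbb Z^2$ be the coordinatewise floor of $\sum_{0\le i<n}u(i)$, the sum being zero for $n\le0$. Then $|p_{n+1}-p_n|\le1$ and $|q_{n+1}-q_n|\le1$.

It suffices to find an orbit of the form $(p_n+\xi_n,\,q_n+\zeta_n)$ with $\xi_n,\zeta_n\in[-\frac14,\frac14]$. The orbit equations are

$$\begin{aligned}2\sin2\pi\xi_n&=q_n-q_{n-1}+\zeta_n-\zeta_{n-1},\\ 2\sin2\pi\zeta_n&=p_{n+1}-p_n+\xi_{n+1}-\xi_n .\end{aligned}$$

The right-hand sides lie in $[-\frac32,\frac32]$. On this interval, the function $\theta(s)=\frac1{2\pi}\arcsin\frac s2$ satisfies

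$$2\sin2\pi\theta(s)=s,\qquad|\theta(s)|\le\tfrac14,\qquad|\theta'(s)|\le\tfrac1{\pi\sqrt7}<\tfrac14 .$$

Applying $\theta$ to the two right-hand sides thus defines a self-map of the sequence space $([-\frac14,\frac14]^2)^{\mathbb Z}$. It has Lipschitz constant at most $\frac12$ in the supremum metric, which is complete. Its fixed point solves the orbit equations. ∎

**Proof of Theorem A.** Take $u$ from Lemma 1, with $\delta$ so small that $u$ has values in $[-1,1]^2$. By Lemma 3, some orbit follows $u$. Lemma 2 gives the minimal set. ∎

This completes the proof of the theorem of Jäger, Passeggi and Štimac.

## 5. The conjecture

Theorem B follows in the same way from Lemmas 1 and 2, once Lemma 3 is replaced by the next statement. One takes for $K$ a small closed neighbourhood of $C$.

**Proposition 4.** *Let $F$ lift a torus homeomorphism $f$ homotopic to the identity, and let $K\subset\operatorname{int}\rho(F)$ be compact and non-empty. Then every sequence $u:\mathbb N\to K$ is followed by an orbit of $F$.*

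The method is that of [LM] and [MZ2], and I claim no novelty for it. It uses four classical results.

- **Periodic orbits** [Fr]. If $r\in\operatorname{int}\rho(F)$ and $qr\in\mathbb Z^2$ for an integer $q\ge1$, then $F^q(z)=z+qr$ for some $z$.
- **Classification** [T, FLP]. Let $Q$ be a finite non-empty $f$-invariant set. Then $f$ is isotopic relative to $Q$ to a homeomorphism $h$ that has finite order, is reducible, or is pseudo-Anosov relative to $Q$. In the reducible case, $h$ permutes a finite non-empty family of disjoint simple closed curves in $\mathbb T^2\setminus Q$, none of which bounds a disc containing fewer than two points of $Q$.
- **Global shadowing** ([H]; see [B, §3] for the relative version). Let $H$ be the lift of $h$ obtained by lifting this isotopy from $F$. If $h$ is pseudo-Anosov relative to $Q$, then for every $y\in\mathbb R^2$ there is $z\in\mathbb R^2$ with $\sup_n|F^n(z)-H^n(y)|<\infty$.
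- **Markov partitions** [FLP, Exposés 9–10]. For such a pseudo-Anosov map $h$, there are an irreducible subshift of finite type $(\Sigma,\sigma)$ and a continuous surjection $\chi:\Sigma\to\mathbb T^2$ with $h\circ\chi=\chi\circ\sigma$.

*Proof of Proposition 4.* **Step 1: a pseudo-Anosov model.** Choose distinct rational vectors $r_1,\dots,r_s\in\operatorname{int}\rho(F)$ whose convex hull contains $K$ in its interior. Let $q_i\ge1$ be least with $q_ir_i\in\mathbb Z^2$. By [Fr], there is a periodic orbit $Q_i$ with period $q_i$ and rotation vector $r_i$.

Put $Q=\bigcup Q_i$, and take $h$ and $H$ as above. Since $H=F$ on $\pi^{-1}(Q)$, the set $\rho(H)$ contains the non-collinear vectors $r_i$. So $h$ does not have finite order. Nor does a power of $h$ preserve a non-contractible simple closed curve, since that would confine $\rho(H)$ to a line.

Suppose $h$ is reducible. Then every reducing curve bounds a disc. The outermost of these discs are disjoint and are permuted by $h$. Let $\Delta$ be one of them, and let $j$ be its period. The map $H^j$ sends a lift of $\Delta$ to its translate by some $p\in\mathbb Z^2$, so all points of $Q\cap\Delta$ have rotation vector $p/j$. They therefore lie in a single $Q_i$, and $q_i$ divides $j$.

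If $x$ and $h^t(x)$ both lie in $Q_i\cap\Delta$, then $j$ divides $t$, and so $h^t(x)=x$. Thus $\Delta$ contains at most one point of $Q$, a contradiction.

Hence $h$ is pseudo-Anosov relative to $Q$. By global shadowing, it suffices to follow $u$ by an orbit of $H$.

**Step 2: a weighted graph.** Since $\Sigma$ is compact and totally disconnected, $\chi$ has a continuous lift $\tilde\chi:\Sigma\to\mathbb R^2$. The function $\kappa=H\circ\tilde\chi-\tilde\chi\circ\sigma$ is continuous with values in $\mathbb Z^2$, so it depends on finitely many coordinates.

After recoding, $\Sigma$ is the set of bi-infinite walks in a finite strongly connected directed graph, and $\kappa(\omega)$ depends only on the edge $\omega_0$. Call this vector the *weight* of the edge. Then

$$H^n(\tilde\chi(\omega))=\tilde\chi(\sigma^n\omega)+\sum_{0\le t<n}\kappa(\omega_t), \tag{8}$$

and the first term on the right is bounded.

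Apply (8) to a walk $\omega$ with $\chi(\omega)\in Q_i$. Its first $n$ edges have total weight $nr_i+O(1)$. Join the two ends of this piece to a fixed base vertex by paths of bounded length. For large $n$, this gives a loop $\gamma_i$ at the base vertex whose mean weight is as close to $r_i$ as we wish.

We may therefore assume that $K$ lies in the convex hull of the mean weights of $\gamma_1,\dots,\gamma_s$. By repeating each loop, we may also assume that they all have the same length $T$. Let $w_i$ be the total weight of $\gamma_i$.

**Step 3: rounding.** For each $m\in\mathbb N$, there is a probability vector $\lambda_m\in\mathbb R^s$ with

$$\sum_{mT\le n<(m+1)T}u(n)=\sum_i\lambda_{m,i}\,w_i .$$

Put $b_0=0\in\mathbb R^s$. Given $b_m$ with coordinate sum $0$, choose an index $i(m)$ at which $b_m+\lambda_m$ is positive. Obtain $b_{m+1}$ from $b_m+\lambda_m$ by subtracting $1$ at that index.

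By induction, the coordinates of $b_m$ sum to $0$ and all exceed $-1$. So they are bounded uniformly in $m$, and hence so is

$$\sum_{n<mT}u(n)-\sum_{t<m}w_{i(t)}=\sum_i b_{m,i}\,w_i .$$

Let $\omega$ be a walk that runs through $\gamma_{i(0)},\gamma_{i(1)},\dots$ from time $0$. By (8), the $H$-orbit of $\tilde\chi(\omega)$ stays a bounded distance from the partial sums of $u$ at all times $mT$. Both sequences have bounded increments, so this orbit follows $u$. ∎
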